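\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The IR sector of QCD beyond the Landau gauge:\\ an exact bound and the leading logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Landau gauge the gluon propagator, the ghost dressing function and the Kugo-Ojima function saturate in the infrared, and the two standard effective charges meet at zero momentum. We determine what replaces these results at gauge parameter $\xi>0$, without truncating any Schwinger-Dyson equation. Positivity and a Slavnov-Taylor identity give an exact lower bound on the transverse gluon propagator. The bound shows that a finite gluon propagator cannot coexist with a finite, or logarithmically suppressed, ghost sector. Taking the massive Landau gauge solution as input, we then sum the leading infrared logarithms to all orders in $\xi$. The gluon propagator acquires a $1/q^2$ term that saturates the bound, and the two charges separate.
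\end{abstract}

\section{Introduction}

The infrared (IR) Green's functions of Yang-Mills theory depend on the gauge, so it matters which of their properties survive a change of gauge. In the Landau gauge, lattice simulations~\cite{lat} and the Schwinger-Dyson equations (SDEs) of the pinch technique and background field method (PT-BFM)~\cite{ABP08} agree on a massive solution. As summarized by Binosi~\cite{Bin10}, it has
\begin{equation}
0<\Delta_0<\infty,\qquad 1+G_0=F_0^{-1}>0,\qquad L_0=0,\qquad \alpha(0)=\alpha_{\rm gh}(0).
\label{landau}
\end{equation}
Here $\Delta$ is the gluon propagator, $F$ the ghost dressing function, and $G$ and $L$ the PT-BFM auxiliary functions. The subscript $0$ denotes Landau gauge values at $q=0$, and $\alpha$ and $\alpha_{\rm gh}$ are the PT and ghost-gluon effective charges. Later work supports this picture~\cite{BV24}.

Ref.~\cite{Bin10} leaves open what happens in other gauges, notably the background Feynman gauge. Two kinds of answer have since been given for the linear covariant gauges.
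\begin{itemize}
\item {\it Continuum studies}. With a bare vertex and an IR finite gluon propagator as input, the ghost SDE gives $F\sim(-\xi\ln q^2)^{-1/2}$~\cite{ABP15}. The Nielsen identities were evaluated at first order in $\xi$ in the same paper. Truncated coupled SDEs~\cite{Huber} and Nielsen identities~\cite{Nap} were later solved numerically. The Schwinger mechanism has been formulated for general $\xi$, with $\Delta(0)$ finite~\cite{Schw}.
\item {\it Lattice studies}. The gluon propagator is seen to saturate for $\xi\le0.5$~\cite{CMS,Bic}. On small volumes the ghost propagator is compatible with the Landau one~\cite{latgh}.
\end{itemize}

We obtain two results that go beyond these truncations and change the picture. The first holds at every $\xi$ and every momentum:
\begin{equation}
q^2\Delta(q^2)\ \ge\ \frac{\xi^2g^2N}{64\pi^2}\;\overline{F^2X^2}.
\label{bound}
\end{equation}
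Here $X$ is a form factor of the ghost-gluon kernel, equal to one at tree level, and the bar is an explicit average over momenta of order $q$. The derivation uses only a Slavnov-Taylor identity (STI) and positivity of the gauge-fixed measure.

The second result extends~(\ref{landau}) to $\xi>0$. Let $m$ be the gluon mass scale, and set
\begin{equation}
a_0=\frac{\xi g^2NF_0^2}{32\pi^2},\qquad t=a_0\ln\frac{m^2}{q^2}.
\end{equation}
To all orders in $g$, and at leading power and leading logarithm in each order in $\xi$,
\begin{equation}
\begin{aligned}
F&=F_0\sqrt{1-t}, &\qquad q^2\Delta&=\frac{\xi a_0}{2(1-t)},\\
1+G&=F_0^{-1}\sqrt{1-t}, & L&=-\frac{a_0}{F_0\sqrt{1-t}},\qquad \frac{\alpha}{\alpha_{\rm gh}}=\frac1{(1-t)^2}.
\end{aligned}
\label{main}
\end{equation}
This is an effective field theory result. It does not use positivity, but it assumes the massive Landau gauge solution in the form stated as (D) below. It is controlled for small $\xi$ and $t<1$.

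Several tools are borrowed. We use the non-Abelian Landau-Khalatnikov-Fradkin transformation~\cite{LKF}. Models on the pure-gauge orbit, and the asymptotic freedom of their coupling $\xi g^2$, were studied in~\cite{HK,GS}. An IR instability of $\xi=0$ was found in a class of nonlinear gauges in~\cite{STT}, and the mechanism resembles that of random fields~\cite{IM}. To our knowledge, the bound~(\ref{bound}), the identification of the pure-gauge model as the IR limit of the massive solution, and the results~(\ref{main}) are new.

\section{Covariant gauge equations and IR results}

{\bf Covariant gauge equations}. We consider SU($N$) in four Euclidean dimensions, with $[Y,Z]^a=f^{abc}Y^bZ^c$, $D_\mu=\partial_\mu+g[A_\mu,\cdot\,]$ and $\int_k=\int d^4k/(2\pi)^4$. The gluon propagator is $P_{\mu\nu}(q)\Delta+\xi q_\mu q_\nu/q^4$, with $P$ the transverse projector. The ghost propagator $\langle c\bar c\rangle=\langle(-\partial\cdot D)^{-1}\rangle$ is $F/q^2$.

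A linear covariant gauge averages the conditions $\partial\cdot A=\eta$ over a Gaussian white noise $\eta$ of variance $\xi$. It is reached from the Landau gauge field $\mathcal A$, whose measure we call $\mu_0$, by a gauge transformation
\begin{equation}
A_\mu=\mathcal A^h_\mu=h^{-1}\mathcal A_\mu h+j_\mu,\qquad j_\mu=g^{-1}h^{-1}\partial_\mu h .
\label{lkf}
\end{equation}
A variation $\delta\eta$ moves $A$ along its orbit by $-D(-\partial\cdot D)^{-1}\delta\eta$. Integration by parts in $\eta$ therefore gives the STI
\begin{equation}
\langle\eta^b(y)\,O[A]\rangle=-\xi\,\langle (sO)\,\bar c^b(y)\rangle,\qquad sA_\mu=D_\mu c .
\label{sti}
\end{equation}
Conversely,~(\ref{sti}) applied to polynomials in $\partial\cdot A$ is Wick's theorem for $\eta$.

\medskip\noindent{\bf An exact bound}. Assume~(\ref{sti}), and assume that the measure of $A$ is positive. Let $A^T$ be the transverse part of $A$, and apply~(\ref{sti}) to $O=A^{Ta}_\mu(x)\eta^c(z)$. The variation of $\eta$ gives a term proportional to $\langle A^T\rangle=0$. In the variation of $A^T$, the projector removes $\partial_\mu c$. Hence
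\begin{equation}
\langle A^{Ta}_\mu(x)\,\eta^b(y)\,\eta^c(z)\rangle
=-\xi g f^{ade}\langle (A^d_\mu c^e)^T(x)\;\bar c^b(y)\;\eta^c(z)\rangle .
\end{equation}

Give $A^T$ momentum $q=k+p$, and give the fields at $y$ and $z$ momenta $-k$ and $-p$. The right-hand side is the ghost-gluon kernel $H_{\mu\nu}$, equal to $\delta_{\mu\nu}$ at tree level, attached to one ghost and one gluon propagator. The one-ghost reducible part is proportional to $q_\mu$ and drops out. Since $\eta=\partial\cdot A$, the gluon propagator reduces to $-i\xi p_\nu/p^2$, which is not dressed.

Only one vector transverse to $q$ is available, so we can define a real scalar $X(k,p)$ by $P_{\mu\alpha}(q)H_{\alpha\nu}p_\nu=XP_{\mu\nu}(q)p_\nu$. Charge conjugation leaves only the color tensor $f^{abc}$. With $k_\perp=P(q)k=-P(q)p$, the three-point function is exactly
\begin{equation}
V^{abc}_\mu(k,p)=i g\,\xi^2 f^{abc}\,\frac{k_{\perp\mu}}{k^2p^2}\,F(k^2)X(k,p).
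\label{V}
\end{equation}

Now introduce the part of $A^T$ that is quadratic in the noise,
\begin{equation}
\widetilde A^a_\mu(q)=\frac1{2\xi^2}\int_k V^{abc}_\mu(k,p)\,\eta^b(k)\,\eta^c(p).
\end{equation}
The correlator $V$ is symmetric under $(b,k)\leftrightarrow(c,p)$. Per unit volume, Wick's theorem gives $\langle|\widetilde A|^2\rangle=\int_k|V|^2/2\xi^2$. By the definition of $V$, the overlap $\langle A^T\widetilde A^*\rangle$ has the same value. Positivity, $\langle|A^T-\widetilde A|^2\rangle\ge0$, then yields
\begin{equation}
3\Delta(q^2)\ \ge\ \frac1{2\xi^2}\int_k\sum_{\mu,b,c}|V^{abc}_\mu|^2
=\frac{\xi^2g^2N}{2}\int_k\frac{k_\perp^2}{k^4p^4}\,F^2(k^2)X^2(k,p).
\label{bessel}
\end{equation}
A Feynman parameter gives the total weight:
\begin{equation}
\int_k\frac{k_\perp^2}{k^4p^4}
=6\int_0^1\!dx\,x(1-x)\int_l\frac{\frac34\,l^2}{[l^2+x(1-x)q^2]^4}=\frac{3}{32\pi^2q^2}.
\label{weight}
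\end{equation}
Defining the bar as the average with this normalized weight, we obtain~(\ref{bound}).

The region $|q|/2\le|k|,|p|\le2|q|$ carries a fraction of the weight that is independent of $q$. So if $\xi>0$ and $\Delta$ is bounded, the root mean square of $FX$ over this region must vanish at least as fast as $|q|$. A massive solution with $F$ and $X$ finite and non-zero is therefore possible only in the Landau gauge.

Logarithmic suppression is not enough to evade the bound. For example, $X=1$ and the ghost dressing function of~\cite{ABP15} give, asymptotically, $\Delta\ge\xi/[2q^2\ln(m^2/q^2)]$. This contradicts the finite propagator used there as input.

\medskip\noindent{\bf The low-energy action}. To find the actual IR behavior, we construct $h$ as a power series in $\eta$. Our hypothesis concerns the Landau gauge only.

\smallskip\noindent(D) {\it Eq.~(\ref{landau}) holds, and below a scale $m$ the only long-range fields in $\mu_0$ are the transverse gluon, with propagator $\Delta_0P_{\mu\nu}$, and the massless ghosts. Momenta of order $m$ or larger generate local vertices with a derivative expansion.}

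\smallskip\noindent This is the usual decoupling of massive modes. In massive models it is the large-mass expansion of Feynman integrals~\cite{Smi}. For Yang-Mills theory itself it is an assumption. Massive quarks would only change $\mu_0$.

To include $G$ and $L$, add a background field $B$, with $\widehat D=\partial+g[B,\cdot\,]$. The Green's functions are generated by $\int d\mu_0\,dh\,db\,dc\,d\bar c\;e^{-S}$, where
\begin{equation}
S=\int\Big\{\frac\xi2\,b^2-s\big[\bar\chi_\mu(\mathcal A^h_\mu-B_\mu)\big]\Big\},\qquad
\bar\chi_\mu=\widehat D_\mu\bar c+\rho_\mu .
\label{S}
\end{equation}
The BRST transformations are
\[
sh=ghc,\quad sc=-\tfrac g2[c,c],\quad s\bar c=ib,\quad s\rho=J,\quad sB=\Omega,\quad s\mathcal A=0 .
\]
Expanding the BRST variation in~(\ref{S}) gives the usual gauge-fixing and ghost terms, with $J$ the gluon source and $\rho$ the source of $Dc$. The one-particle irreducible $\rho$-$\Omega$ function, normalized to $\delta_{\mu\nu}$ at tree level, is $(1+G)\delta_{\mu\nu}+Lq_\mu q_\nu/q^2$. The identity $\Delta=(1+G)^2\widehat\Delta$ for the background propagator holds at every $\xi$~\cite{BQI}.

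Besides BRST symmetry, $S$ is invariant under background gauge transformations, which act as $h\to hu(x)$. It is also invariant under global rotations $h\to u^{-1}h$, $\mathcal A\to u^{-1}\mathcal Au$.

We now integrate out the hard modes. As in any nonlinear sigma model~\cite{BZL}, this may reparametrize $h$ and rescale $c$, but it preserves the form of the symmetries. The quadratic action assigns dimension $0$ to $h$ and $c$, and dimension $2$ to $b$ and $\bar c$. Thus $\bar\chi$ and $s\bar\chi$ have dimension $3$. By (D), a soft $\mathcal A$ has dimension $2$, and a pair of Landau ghosts has dimension at least $2$.

In the interactions, $b$, $\bar c$, $\rho$ and $J$ occur only through $\bar\chi$ and $s\bar\chi$. The induced vertices therefore fall into three classes.
\begin{itemize}
\item A vertex with neither factor contains no $c$ or $\Omega$, by ghost number. BRST invariance then makes it independent of $h$ and $B$, so it belongs to the Landau sector alone.
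\item A vertex with two or more such factors has dimension at least $6$. In particular $\xi b^2$ is not renormalized, and there is no $J^2$ term at leading power.
\item A vertex with one factor has the form $s\bar\chi\cdot U-\bar\chi\cdot W$, and BRST invariance forces $W=sU$. It is marginal only if the vector $U$ has dimension $1$, which excludes all soft Landau fields. Use a background transformation to set $h=1$. Then $U$ is linear in $B$, and global symmetry makes it a multiple of $B$. Undoing the transformation gives $U=\kappa(j-B)$.
\end{itemize}

Up to corrections of relative order $q^2/m^2$ times logarithms, we are left with
\begin{equation}
S_{\rm eff}=\int\Big\{\frac\xi2\,b^2-\kappa\,s\big[\bar\chi_\mu(j_\mu-B_\mu)\big]\Big\}.
\label{Seff}
\end{equation}
The Landau gauge dynamics enters only through $\kappa$ and a normalization $Z$ of the ghost propagator. The same classification shows that~(\ref{Seff}) is renormalizable.

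Rescale $b$ and $\bar c$ by $1/\kappa$. Then~(\ref{Seff}) becomes~(\ref{S}) with $\mathcal A=0$, with gauge parameter $\xi/\kappa^2$, and with $J$ and $\rho$ multiplied by $\kappa$. The gluon field is $A=\kappa j$ at $B=0$, and the loop expansion parameter is
\begin{equation}
a=\frac{N\lambda}{32\pi^2},\qquad \lambda=\frac{\xi g^2}{\kappa^2}.
\end{equation}
At $\xi=0$ the two-point functions of~(\ref{Seff}) are $1+G=\kappa$ and $F=Z$. Matching to~(\ref{landau}) at the renormalization scale $\mu=m$ of the effective theory gives
\begin{equation}
\kappa(m)=F_0^{-1}[1+O(\xi)],\qquad Z(m)=F_0[1+O(\xi)],\qquad a(m)=a_0[1+O(\xi)].
\label{match}
\end{equation}
These relations are exact in $g$, and their $O(\xi)$ terms do not depend on $q$.

\medskip\noindent{\bf The $G$ and $L$ auxiliary functions}. At lowest order $j$ is longitudinal, with propagator $(\xi/\kappa^2)k_\mu k_\nu/k^4$. The one-loop $\rho$-$\Omega$ function is
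\begin{equation}
\kappa\Big[\delta_{\mu\nu}-\lambda N\!\int_k\frac{k_\mu k_\nu}{k^4(k+q)^2}\Big]
=\kappa\Big[\delta_{\mu\nu}-\frac a2\,\delta_{\mu\nu}\Big(\ln\frac{\mu^2}{q^2}+{\rm const}\Big)-a\,\frac{q_\mu q_\nu}{q^2}\Big].
\label{G1}
\end{equation}
It cannot depend on $\mu$. Also $\xi$ and $g$ do not run in the effective theory, the latter by background invariance. Hence
\begin{equation}
\frac{d\ln\kappa}{d\ln\mu^2}=\frac a2+O(a^2),\qquad \frac{da}{d\ln\mu^2}=-a^2+O(a^3).
\label{rg}
\end{equation}
With~(\ref{match}), the leading logarithms sum to
\begin{equation}
a(q)=\frac{a_0}{1-t},\qquad \kappa(q)=F_0^{-1}\sqrt{1-t}.
\label{run}
\end{equation}
Setting $\mu^2=q^2$ in~(\ref{G1}) gives $1+G=\kappa(q)$ and $L=-a(q)\kappa(q)$, as stated in~(\ref{main}). So $G$ drifts towards $-1$, and $L$ no longer vanishes in the IR.

There is an independent check of~(\ref{rg}). Correlators of $g\mathcal A$ vanish as $g\to0$, so the model with $\mathcal A=0$ is the limit of massless perturbation theory at fixed $\xi g^2$. Its anomalous dimensions are thus the terms of highest power in $\xi$ of the ultraviolet ones. With $x=g^2N/16\pi^2$, the pure-glue ultraviolet result~\cite{LV} is
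\[
\frac{d\ln\xi}{d\ln\mu^2}=\frac{13-3\xi}{6}\,x+\frac{59-11\xi-2\xi^2}{8}\,x^2+\dots
\]
Keeping the highest powers and putting $\xi x=2a$ gives $da/d\ln\mu^2=-a^2-a^3+\dots$ This confirms~(\ref{rg}), and shows that the next order reinforces the IR growth.

\medskip\noindent{\bf Gluon and ghost Green's functions}. The one-loop ghost dressing function of~(\ref{Seff}) is
\begin{equation}
F=Z\Big[1+\lambda N\!\int_k\frac{(q\cdot k)\,k\cdot(k+q)}{q^2k^4(k+q)^2}\Big]
=Z\Big[1-\frac a2\Big(\ln\frac{\mu^2}{q^2}+{\rm const}\Big)\Big],
\end{equation}
because at large $k$ the integrand averages to $-1/4k^4$. Therefore $Z$ runs like $\kappa$, and $F=F_0\sqrt{1-t}$.

For the gluon, write $h=e^{g\omega}$, so that $j=\partial\omega+\frac g2[\partial\omega,\omega]+\dots$ The condition $\kappa\,\partial\cdot j=\eta$ gives $\omega(k)=-\eta(k)/\kappa k^2$ at lowest order. Corrections to $\omega$ enter the second-order field only through a gradient. The transverse part of $A=\kappa j$ therefore starts with
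\begin{equation}
A^{Ta}_\mu(q)=\frac{ig}{2\kappa}f^{abc}\int_k\frac{k_{\perp\mu}}{k^2p^2}\,\eta^b(k)\,\eta^c(p).
\label{AT}
\end{equation}
Squaring and using~(\ref{weight}), we find
\begin{equation}
q^2\Delta=\frac{\xi^2g^2N}{64\pi^2\kappa^2}\,[1+O(a)]=\frac{\xi a}{2}\,[1+O(a)].
\label{pole}
\end{equation}
There is no $J^2$ counterterm at this power, so the logarithms are summed by $a\to a(q)$. This gives the gluon result in~(\ref{main}). For $\kappa=1$, Eq.~(\ref{pole}) reproduces the familiar one-loop term $x\xi^2/4$ of the massless gluon dressing function.

Comparing~(\ref{AT}) with~(\ref{V}) gives $FX=1/\kappa(q)$ for momenta of order $q$. The bound~(\ref{bound}) is therefore saturated at this accuracy, and its constant cannot be improved. Moreover $X=1/(1-t)$, so the kernel grows rather than being suppressed.

The $1/q^2$ term comes from two longitudinal gluons, and it does not describe a physical particle. It starts at order $\xi^2$, so an analysis at first order in $\xi$ cannot see it. The Landau gauge plateau is the next term, of order $q^0$, in the expansion of $\Delta$.

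For the ghost, the solution of~\cite{ABP15} reads $F_0(1+t)^{-1/2}$ in our variables. It agrees with~(\ref{main}) at first order in $t$. At second order it has $+3t^2/8$ instead of $-t^2/8$, because the neglected vertex logarithms are as large as those kept.

\medskip\noindent{\bf The effective charge}. The charges of~\cite{Bin10} are obtained by multiplying the renormalization group invariants $\widehat r=g^2\Delta F^2$ and $\widehat d=g^2\Delta/(1+G)^2$ by the common factor $[q^2+m^2(q^2)]/4\pi$. The parameter $a_0$ is invariant too, since $\xi$ renormalizes like $\Delta$. The results above give
\begin{equation}
q^2\,\widehat r=\frac{16\pi^2}{N}\,a_0^2,\qquad
q^2\,\widehat d=\frac{16\pi^2}{N}\,\frac{a_0^2}{(1-t)^2}.
\end{equation}
Their ratio is $\alpha/\alpha_{\rm gh}=(1-t)^{-2}$ for any choice of running mass, which completes~(\ref{main}). For small $\xi>0$ neither product saturates in the range $t<1$. The finite value of $\widehat d(0)$, whose gauge independence was raised as a question by Comitini~\cite{Schw}, is thus approached non-uniformly as $\xi\to0$.

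We can estimate the relevant scales by hand. For SU(3), renormalized at $4.3$~GeV, the inputs of~\cite{ABP15} correspond to $a_0\simeq0.3\,\xi$ and $\Delta_0\simeq7~{\rm GeV}^{-2}$. The new term $\xi a_0/2q^2$ then equals the plateau at $q\simeq0.15\,\xi$~GeV. At $\xi=0.5$ and $q=0.4$~GeV it is only a few percent of $\Delta_0$, so there is no conflict with~\cite{Bic}.

The expansion fails near $t=1$, that is, at $q_*\sim m\,e^{-1/(2a_0)}$. For small $\xi$ this scale is exponentially small, which leaves a wide controlled window where the new term dominates. In the Feynman gauge the window nearly closes, and~(\ref{main}) is only indicative. The bound~(\ref{bound}) needs no small parameter and applies there too.

\section{Conclusions}

We have extended the IR analysis of the gluon and ghost propagators, the auxiliary functions and the effective charges from the Landau gauge to $\xi>0$. Given positivity and the STI, a finite gluon propagator requires $FX$ to vanish at least linearly in the IR. Given (D), the departure from the massive solution is fixed by the single invariant $\xi g^2F_0^2$, with leading logarithms~(\ref{main}).

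Three questions remain open. (i) The behavior below $q_*$, where the pure-gauge model is strongly coupled and Gribov copies may matter, is constrained by~(\ref{bound}) but not determined. (ii) We have not summed the logarithms of the plateau term, which requires the mixing of the dimension-six operators omitted from~(\ref{Seff}). (iii) On the lattice, jumps between Gribov copies may modify~(\ref{sti}). The first inequality in~(\ref{bessel}) needs only positivity and a Gaussian $\eta$, both of which are built into the method of~\cite{CMS}. A measurement of $\langle A^T\eta\,\eta\rangle$ would therefore test the mechanism directly.

\end{document}
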